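\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\rG}{\mathrm G}
\newcommand{\rSpin}{\mathrm{Spin}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sL}{\mathsf L}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\rr}{\langle r\rangle}
\newcommand{\bl}{\bar\lambda}
\newcommand{\pd}{\partial}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\Lg}{\,\mathrm{Lg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
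\numberwithin{equation}{section}

\begin{document}

\title[Sharp blowup criteria for Yang-Mills flow]{Sharp blowup criteria for Yang-Mills flow on exceptional-holonomy manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oliveira and Waldron showed that Yang-Mills flow on a compact $\rG_2$- or $\rSpin(7)$-manifold extends as long as one of the two curvature components stays bounded. We determine exactly which $L^q_tL^p_x$ norms can replace the supremum. For $F^{14}$ (resp.\ $F^{21}$), the answer is the whole range $\frac n{2p}+\frac1q\le1$, endpoint included. For $F^7$, logarithmic singularities are allowed, but no finite $p$ suffices: every such manifold carries solutions which blow up in finite time with $F^7$ bounded in $L^p$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $E$ be a metric vector bundle over a compact Riemannian manifold $M^n$. A family of connections $A(t)$ on $E$ evolves by \emph{Yang-Mills flow} if
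\begin{equation}\tag{YM}
\frac{\pd A}{\pd t}=-D_A^*F_A .
\end{equation}
Holomorphic data over a K\"ahler manifold give global solutions, by Donaldson \cite{Don}. General data in dimensions $n\ge5$ may blow up in finite time \cite{Naito, Wein}. The usual tests for blowup involve the full curvature: see Chen and Shen \cite{CS}, and the recent $L^{n/2}$-concentration criterion of Casey, Chan, and Hong \cite{CCH}.

Special geometry makes it possible to test only a part of the curvature. In dimension four, Waldron \cite{Wal16} proved that the flow continues unless both the self-dual and the anti-self-dual curvature concentrate in $L^2$. Now let $(n,\rG)$ be $(7,\rG_2)$ or $(8,\rSpin(7))$. A $\rG$-structure on $M$, with defining $(n-4)$-form $\Psi$, splits the curvature as
$$F=F^++F^-,\qquad F^+=F^7,\qquad F^-=F^{14}\text{ or }F^{21}.$$
For torsion-free structures, Oliveira and Waldron \cite[Theorems 1.1 and 7.1]{OW} proved that a solution on $[0,T)$, $T<\infty$, extends past $T$ if either $F^+$ or $F^-$ is bounded, or just lies in $L^1_tL^\infty_x$. One of their stated aims was to find the minimal blowup criteria in this setting.

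Scaling, as well as the four-dimensional theorem, suggests that a bound on either component in any $L^q_tL^p_x$ with $\frac n{2p}+\frac1q\le1$ should be enough. We prove this for $F^-$ and disprove it for $F^+$.

\subsection{Statement of results}

Given $M$, we say that a condition \emph{prevents blowup} if every smooth solution of (YM) on $M\times[0,T)$, $T<\infty$, on any bundle, which satisfies the condition extends smoothly past $T$.

\begin{thm}\label{thm:main}
Let $M^n$ be any compact manifold with holonomy contained in $\rG_2$ or $\rSpin(7)$, and let $1\le p,q\le\infty$.
\begin{enumerate}
\item[(a)] The condition $F^-\in L^q([0,T);L^p(M))$ prevents blowup if and only if $\frac n{2p}+\frac1q\le1$.
\item[(b)] The condition $F^+\in L^q([0,T);L^p(M))$ prevents blowup if and only if $p=\infty$.
\end{enumerate}
\end{thm}

The case $p=\infty$ is the theorem of \cite{OW}. The rest follows from three more precise results. The first shows that $F^-$ must concentrate at the full parabolic rate, and it needs no assumption on the torsion.

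\begin{thm}[Cf.\ Theorem \ref{thm:eps}]\label{thm:minus}
Let $M$ be compact, with an arbitrary $\rG$-structure, and let $A(t)$ be a smooth solution of (YM) with maximal time $T<\infty$. There is $c>0$ such that
\begin{equation}\label{leray}
\|F^-(t)\|_{L^p}\ge c\,(T-t)^{\frac n{2p}-1}\qquad(2\le p\le\infty)
\end{equation}
for all $t$ close to $T$. Moreover, $\limsup_{t\nearrow T}\|F^-(t)\|_{L^{n/2}}=\infty$.
\end{thm}

For $F^+$, the supremum can be relaxed by a logarithm.

\begin{thm}\label{thm:plus}
Let $M$ be compact, with a $\rG$-structure such that $d\Psi=0$. Let $\omega:(0,1]\to[1,\infty)$ be nonincreasing, with $\int_0^1\frac{dR}{R\,\omega(R)}=\infty$. The following condition prevents blowup: for some $m\in L^1(0,T)$,
$$R^{-n}\int_{B_R(x)}|F^+(t)|\,dV\le m(t)\,\omega(R)\qquad(x\in M,\ 0<R\le1,\ 0\le t<T).$$
\end{thm}

The choice $\omega(R)=1+|\log R|$ covers $|F^+|\in L^1_t\mathrm{BMO}_x$, as in the Kozono-Taniuchi criterion for the Euler equations \cite{KT}. No power of $R^{-1}$ is admissible, by the next theorem, which occupies most of the paper.

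\begin{thm}\label{thm:example}
Let $M$ be as in Theorem \ref{thm:main}. Fix $x_0\in M$ and an integer $k\ge2$, and put $r=d(x_0,\cdot)$. There exist $T>0$ and a smooth solution of (YM) on the trivial bundle of rank $n$ over $M\times[0,T)$ such that
$$C^{-1}(T-t)^{-2k}\le\sup_M|F(t)|\le C(T-t)^{-2k},\qquad |F^+|\le C\big(r+(T-t)^k\big)^{-1/k}.$$
In particular, the solution blows up at time $T$, while $\sup_t\|F^+(t)\|_{L^p}<\infty$ for all $p<nk$.
\end{thm}

These are Type-II singularities at which $F^+$ does not concentrate at all, so the four-dimensional theorem of \cite{Wal16} has no counterpart for $F^7$. Since $\|F^+(t)\|_{L^\infty}\le C/(T-t)$, they also show that $L^1_t$ cannot be replaced by weak $L^1_t$ in \cite[Theorem 7.1]{OW}. We do not treat the moduli $\omega$ lying between those of Theorem \ref{thm:plus} and the powers. The examples have structure group $\rG$, and we make no claim about smaller groups.

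The bubble in Theorem \ref{thm:example} is the standard instanton on $\R^n$, due to G\"unaydin and Nicolai \cite{GN} for $n=7$ and to Fairlie-Nuyts and Fubini-Nicolai \cite{FaN, FuN} for $n=8$. If its squared scale is allowed to depend on $r$ and $t$, then to first order it solves the radial heat equation in dimension $n-6$. A caloric polynomial can make it vanish at $(0,T)$ to any prescribed finite order.

Matched asymptotics of this kind go back to Vel\'azquez \cite{Vel} and Filippas, Herrero, and Vel\'azquez \cite{FHV}. Yi \cite{Yi} constructed $\mathrm{SO}(n)$-equivariant Type-II solutions of (YM) on $\R^n$ in high dimensions. The closest analogues of Theorem \ref{thm:example} are the singularities with bounded mean curvature found by Stolarski \cite{Sto} and, in the Lagrangian case, by Stolarski and Su \cite{SS1, SS2}. Those solutions are symmetric, whereas our manifold is arbitrary. We therefore need estimates for the full linearized flow, which come from a twisted Dirac operator (\S\ref{sec:instanton}-\ref{sec:linear}). The construction is completed in \S\ref{sec:construction}. Theorems \ref{thm:minus} and \ref{thm:plus} are proved first, in \S\ref{sec:criteria}.

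\section{Preliminaries}\label{sec:prelim}

\subsection{Linear algebra}
We have $\Lambda^2=\Lambda^2_7\oplus\fg$, where $\fg=\mathrm{Lie}(\rG)$, with projections $\pi_+$ and $\pi_-$. The operator $*(\Psi\wedge\cdot)$ has eigenvalues $n-5$ and $-1$ on the two summands. A decomposable 2-form $\alpha$ has $\alpha\wedge\alpha=0$, and hence
\begin{equation}\label{decomposable}
|\pi_+\alpha|^2=\frac{|\alpha|^2}{n-4},\qquad|\pi_-\alpha|^2=\frac{|\alpha|^2}{\kappa},\qquad\kappa:=\frac{n-4}{n-5}.
\end{equation}
For a unit vector $e$, the map $v\mapsto\sqrt{n-4}\,\pi_+(e\wedge v)$ is therefore isometric on $e^\perp$. It follows that
\begin{equation}\label{contraction}
|e\ip F^+|^2\le\frac{|F^+|^2}{n-4},
\end{equation}
and that the kernel of $e\ip$ on $\Lambda^2_7$ is zero for $n=8$ and is spanned by $e\ip\Psi$ for $n=7$. If $d\Psi=0$, the Bianchi identity gives
\begin{equation}\label{dstar}
D^*F=(n-4)D^*F^+.
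\end{equation}

\subsection{Monotonicity and compactness}
Fix a smooth solution on $M\times[0,T)$, with $M$ compact and $T<\infty$. Let $\varphi$ be a cutoff, equal to 1 near zero and supported below the injectivity radius, and put
$$\Phi(R,x,t)=R^{4-n}\int_M|F(y,t)|^2e^{-d(x,y)^2/4R^2}\varphi(d(x,y))\,dV_y.$$
Define $\Phi^-$ in the same way using $F^-$. A \emph{blowup sequence} $A_i$ consists of the parabolic rescalings of $A$ by factors $R_i\to0$ about points $(x_i,t_i)$ with $T/2\le t_i\le T$, in normal coordinates defined by a $\rG$-frame. The rescaled $\rG$-structures converge to the flat one. We use the following facts, which hold on any compact Riemannian manifold.

\begin{enumerate}
\item[(F1)] $\Phi(R,x,t)\le C$ for $t\ge T/4$ and $R$ small (Hamilton \cite{Ham}; see \cite[Theorem 5.7]{OW} with $\gamma=1$). In particular $R^{4-n}\int_{B_R}|F(t)|^2\le C$.
\item[(F2)] There is $\epsilon_0>0$ such that if $t\ge T/2$, $R<\epsilon_0$, $t+R^2\le T$, and $\Phi(R,x,t)<\epsilon_0$, then $|F|\le CR^{-2}$ on $B_{R/2}(x)\times[t+R^2/2,t+R^2)$ (\cite{CS}; \cite[Corollary 6.5]{OW}).
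\item[(F3)] Given a blowup sequence and a time $s$ at which it is defined, there are a subsequence and a closed set $\Sigma\subset\R^n$, of locally finite $\mathcal H^{n-4}$-measure, as follows. Each point of $(\R^n\setminus\Sigma)\times\{s\}$ has a backward parabolic neighborhood on which $A_i$ converges smoothly modulo gauge. Likewise, $A(t)$ converges smoothly as $t\nearrow T$ off a closed null set. This is the covering argument of \cite[\S1-2]{WalU}, based on (F1-F2).
\end{enumerate}
We also use the standard facts that a curvature bound on a parabolic cylinder gives interior bounds on all derivatives of $F$, and that the flow extends if $F$ stays bounded (see \cite[\S2]{WalU}).

\section{Blowup criteria}\label{sec:criteria}

\subsection{Rigidity of $F^-=0$}
In the next two lemmas, $\R^n$ has its flat $\rG$-structure and $r=|x|$.

\begin{lemma}\label{lemma:doubling}
For any smooth connection and any compactly supported Lipschitz function $f(r)$,
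\begin{equation}\label{pohozaev}
\left|\int(n-4)f|F|^2+rf'\big(|F|^2-2|\pd_r\ip F|^2\big)\right|\le C\int(|f|+r|f'|)|F^-||F|.
\end{equation}
Consequently, for $0<\delta<R$,
\begin{equation}\label{doubling}
\int_{B_R}|F|^2\le C(R/\delta)\left(\int_{B_\delta}|F|^2+\int_{B_R}|F^-|^2\right).
\end{equation}
\end{lemma}
\begin{proof}
Let $X=f(r)x$, and let $J=\nabla X$ act on forms as a derivation, so that $d(X\ip\Psi)=J\Psi$. Since $\LA F\wedge F\RA$ is closed, $\int\LA F\wedge F\RA\wedge J\Psi=0$. Now $J$ acts on $n$-forms by its trace, so
$$\LA F\wedge F\RA\wedge J\Psi=(\operatorname{tr}J)\LA F\wedge F\RA\wedge\Psi-2\LA JF\wedge F\RA\wedge\Psi.$$
We have $F\wedge\Psi=(n-5)*F+O(|F^-|)$, $\operatorname{tr}J=nf+rf'$, and $\LA JF,F\RA=2f|F|^2+rf'|\pd_r\ip F|^2$. This gives (\ref{pohozaev}).

By (\ref{contraction}), $|F|^2-2|\pd_r\ip F|^2\ge\frac13|F|^2-C|F^-||F|$. Take $f=(\max(r,\delta)^{-13}-R^{-13})_+$. On $B_R\setminus B_\delta$, the integrand on the left of (\ref{pohozaev}) is at most $r^{-13}(-\frac13|F|^2+C|F^-||F|)$. Young's inequality gives (\ref{doubling}).
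\end{proof}

\begin{lemma}\label{lemma:cone}
A smooth connection on an open subset of $\R^n\setminus\{0\}$ with $F^-=0$ and $x\ip F=0$ is flat.
\end{lemma}
\begin{proof}
For $n=8$ this holds pointwise. For $n=7$, we have $F=\xi\,(x\ip\Psi)$ for a section $\xi$ of the adjoint bundle, and the Bianchi identity reads $D\xi\wedge(x\ip\Psi)+3\xi\,\Psi=0$. Restrict to $x^\perp$, with its $\mathrm{SU}(3)$-structure. There $x\ip\Psi$ has type $(1,1)$, while $\Psi$ is nonzero of type $(3,0)+(0,3)$. Hence $\xi=0$.
\end{proof}

\begin{prop}\label{prop:control}
Let $F_i$ be the curvatures at time zero of a blowup sequence with $t_i<T$. If $F_i^-\to0$ in $L^2_{loc}(\R^n)$, then $F_i\to0$ in $L^2_{loc}(\R^n)$.
\end{prop}
\begin{proof}
By (F1), we may compute $F_i^-$ using the flat structure. Assume first that also $x\ip F_i\to0$ in $L^2_{loc}$. The limit given by (F3) is flat by Lemma \ref{lemma:cone}. So the energy tends to zero on some small ball, and then on every ball by (\ref{doubling}).

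In general, pass to limiting measures $e=\lim|F_i|^2dx$ and $e'=\lim|\pd_r\ip F_i|^2dx$. From (\ref{pohozaev}) we obtain Price's formula \cite{Price}: for almost all $R_1<R_2$,
$$R_2^{4-n}e(B_{R_2})-R_1^{4-n}e(B_{R_1})=2\int_{B_{R_2}\setminus B_{R_1}}r^{4-n}\,de'.$$
Suppose $e\ne0$. By (F1), $R^{4-n}e(B_R)$ increases to a finite limit $\theta>0$, and $\int_{r>1}r^{4-n}de'<\infty$. Replace $R_i$ by $K_iR_i$, where $K_i\to\infty$ sufficiently slowly. The new blowup sequence has $F_i^-\to0$ and $x\ip F_i\to0$ in $L^2_{loc}$, but $\int_{B_1}|F_i|^2\to\theta$. This contradicts the first case.
\end{proof}

\subsection{The component $F^-$}
We can now replace $F$ by $F^-$ in the $\epsilon$-regularity theorem.

\begin{thm}\label{thm:eps}
Let $A(t)$ be as in \S\ref{sec:prelim}, over a manifold with any $\rG$-structure. There is $\delta>0$ such that if $t\ge T/2$, $R<\delta$, $t+R^2\le T$, and $\Phi^-(R,x,t)<\delta$, then
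$$|F|\le CR^{-2}\quad\text{on }B_{R/2}(x)\times[t+R^2/2,t+R^2).$$
\end{thm}
\begin{proof}
Otherwise, by (F2), there are $R_i\to0$ and $(x_i,t_i)$ with $\Phi^-(R_i,x_i,t_i)\to0$ and $\Phi(R_i,x_i,t_i)\ge\epsilon_0$. The Gaussian tails in $\Phi$ are uniformly small by (F1), so this contradicts Proposition \ref{prop:control}.
\end{proof}

For the endpoint we follow the method of Escauriaza, Seregin, and \v Sver\'ak. We use two of their results \cite[Theorems 4.1 and 5.1]{ESS} on smooth vector-valued functions with $|\pd_tu-\sum\pd_i^2u|\le C(|u|+|\nabla u|)$. If $u$ is defined on a ball times $(t_1,t_2]$ and vanishes to infinite order at the center at time $t_2$, then $u(t_2)=0$. If $u$ is bounded on a half-space times $(t_1,t_2]$ and $u(t_2)=0$, then $u=0$.

\begin{proof}[Proof of Theorem \ref{thm:minus}]
Choose $x_0$ near which $F$ is unbounded as $t\nearrow T$. By Theorem \ref{thm:eps},
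\begin{equation}\label{concentration}
\Phi^-(\sqrt{T-t},x_0,t)\ge\delta
\end{equation}
for all $t$ close to $T$. H\"older's inequality gives (\ref{leray}).

Suppose now that $\|F^-(t)\|_{L^{n/2}}$ is bounded, and take a blowup sequence about $(x_0,T)$. Since $n/2>2$, almost-everywhere convergence of $|F_i^-|$ at a fixed time implies convergence in $L^2_{loc}$, and the Gaussian tails in $\Phi^-$ are uniformly small. By (F3), we may assume that $|F_i^-(-1)|\to f\in L^{n/2}(\R^n)$. The Gaussian average of $f^2$ about $x$ tends to zero as $|x|\to\infty$. Theorem \ref{thm:eps} therefore bounds $F_i$ for $-\frac12\le t<0$ and $x$ outside a large ball. A subsequence converges to a solution $A_\infty$ on $H\times[-\frac13,0]$, where $H$ is a half-space, whose curvature is bounded together with all its derivatives.

In the same way, $|F^-(t)|$ converges in $L^2(M)$, as $t\nearrow T$, to a function in $L^{n/2}$. The rescalings of this function tend to zero in $L^2_{loc}$. So we can pick $s_i\nearrow0$ with $F_i^-(s_i)\to0$ in $L^2_{loc}$, and Proposition \ref{prop:control} shows that $A_\infty(0)$ is flat. Trivialize the bundle over $H$ using $A_\infty(0)$. Then $A_\infty(t)=\int_t^0D^*F_\infty$ is bounded with its derivatives, so the evolution equation $\pd_tF+\nabla^*\nabla F=F\#F$ implies the differential inequality above. Hence $F_\infty=0$ on $H\times(-\frac13,0]$.

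Finally, apply (F3) at time $s=-\frac14$. Where the limit curvature vanishes on an open set at time $s$, it vanishes to infinite order in space-time, by its evolution equation. Since $\R^n\setminus\Sigma$ is connected, unique continuation shows that it vanishes on all of $\R^n\setminus\Sigma$. Thus $F_i^-(-\frac14)\to0$ in $L^2_{loc}$, contradicting (\ref{concentration}).
\end{proof}

\subsection{The component $F^+$}
As in \cite{OW}, we use (\ref{dstar}) to control the flux of energy. Here we do so only at the scale of the maximal curvature.

\begin{proof}[Proof of Theorem \ref{thm:plus}]
Suppose that $F$ is unbounded. Let $R_j=K^{-j}$, with $K>1$ to be chosen. For large $j$, let $t_j$ be the first time at which $|F|$ reaches $R_j^{-2}$, say at $x_j$. Then $|\nabla F|\le CR_j^{-3}$ on $M\times[t_{j-1},t_j]$. Let $\chi$ be a standard cutoff on $B_{R_j}(x_j)$, and put $e(t)=R_j^{4-n}\int\chi|F|^2$. We have $e(t_j)\ge c$ and $e(t_{j-1})\le CK^{-4}$, with constants independent of $K$. Fix $K$ so that $CK^{-4}\le c/2$. By (\ref{dstar}),
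$$\frac12\frac d{dt}\int\chi|F|^2=-\int\chi|D^*F|^2+(n-4)\int\LA F^+,D(\nabla\chi\ip F)\RA\le CR_j^{-4}\int_{B_{R_j}(x_j)}|F^+|.$$
Therefore $\int_{t_{j-1}}^{t_j}m\,dt\ge c'/\omega(R_j)$. The sum over $j$ diverges, contradicting $m\in L^1$.
\end{proof}

\section{The standard instanton}\label{sec:instanton}

\subsection{The equivariant flow}
Identify $u\wedge v$ with the endomorphism $z\mapsto\LA u,z\RA v-\LA v,z\RA u$. On $\R^n$, define a $\fg$-valued 1-form $\vartheta$ and a family of connections by
$$\vartheta_x(v)=\kappa\,\pi_-(x\wedge v),\qquad\cA[w]=-\frac{\vartheta}{w+r^2},\qquad A_\lambda=\cA[\lambda^2],\qquad\zeta_\lambda=\frac{\vartheta}{(\lambda^2+r^2)^2}.$$
For $\lambda>0$, $A_\lambda$ is the standard instanton \cite{FaN, FuN, GN}, and $F^+_{A_\lambda}=0$. The cone $A_0$ is the pullback of the canonical connection on $S^{n-1}=\rG/\mathrm H$, where $\mathrm H=\mathrm{SU}(3)$ or $\rG_2$. Its holonomy is $\mathrm H$, which fixes no nonzero element of $\fg$, and the 2-form components of its curvature span $\mathrm{Lie}(\mathrm H)$. We write
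$$\rr=\sqrt{r^2+\lambda^2},$$
so that $|\pd^jA_\lambda|\le C_j\rr^{-1-j}$. Note that $x\ip A_\lambda=0$ and $F_{A_\lambda}(0)\neq0$.

A $\rG$-invariant $\fg$-valued function vanishes. A $\fg$-valued 1-form which is invariant under $\rG$ and $x\mapsto-x$ is a radial multiple of $\vartheta$. Thus radial multiples of $\vartheta$ are coclosed for each $\cA[w]$, with $w=w(r)$, and the ansatz $\cA[w(r,t)]$ reduces (YM) to a scalar equation. To find it, put $\zeta=\vartheta/(w+r^2)^2$. By the chain rule and (\ref{decomposable}),
$$F^+_{\cA[w]}=w_r\,\pi_+(dr\wedge\zeta),\qquad(n-4)|F^+|^2=w_r^2|\zeta|^2.$$
By (\ref{dstar}), (YM) is then the gradient flow of $\frac12\int w_r^2\,m\,dr$ for the metric $\int(\delta w)^2m\,dr$, where $m=r^{n+1}(w+r^2)^{-4}$. Computing the first variation, we get $\pd_tA+D^*F=\mathcal W(w)\zeta$, where
\begin{equation}\label{weq}
\mathcal W(w)=w_t-w_{rr}-\frac{n-7}rw_r-\frac{8ww_r/r-2w_r^2}{w+r^2}.
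\end{equation}

\subsection{The twisted Dirac operator}
Let $\bS$ be the real spinor module, with $\gamma_i^2=-1$, and let $s_0$ be a unit $\rG$-invariant spinor. Then
$$\bS=\R s_0\oplus\R^7s_0\quad(n=7),\qquad\bS=(\R s_0\oplus\Lambda^2_7s_0)\oplus\R^8s_0\quad(n=8).$$
Let $\cD=\cD_\lambda$ be the Dirac operator of $A_\lambda$ on $\bS\otimes\fg$. We regard a 1-form $a$ as the spinor $a\cdot s_0$. Then
\begin{equation}\label{diracnorm}
|\cD a|^2=|D^*a|^2+(n-4)|\pi_+Da|^2,
\end{equation}
so $\cD_\lambda\zeta_\lambda=0$. Since $F^+=0$, the operator $\cD^2=\nabla^*\nabla+F\cdot{}$ preserves the summands of $\bS$. On the $s_0$-component it is $\nabla^*\nabla$. On 1-forms it is $a_j\mapsto\nabla^*\nabla a_j-2[F_{ji},a_i]$, the linearization of the Yang-Mills operator in Coulomb gauge.

Let $\nu$ denote Clifford multiplication by $x/r$. The spectrum of $\cD_0$ on the link was studied by Driscoll \cite{Dri} and Ghosh \cite{Gho}. We need the following auxiliary facts, and we prove them directly.

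\begin{prop}\label{prop:dirac}
(a) If $\lambda>0$, a smooth solution of $\cD_\lambda\psi=0$ on $\R^n$ with $|\psi|=o(r^{-3})$ at infinity vanishes.

(b) The homogeneous solutions of $\cD_0\psi=0$ with degree in $(-\frac n2,1-\frac n2)$ are spanned by $\zeta_0$ and $\nu\zeta_0$ if $n=7$. There are none if $n=8$.
\end{prop}
\begin{proof}
\emph{Step 1: separation of variables.} The algebra $\fg$ acts on $\bS\otimes\fg$-valued functions by $\sL+\sS+\sT$, where the three terms act on the variable $x$, on $\bS$, and on $\fg$. For two commuting actions, put $\mathsf X\cdot\mathsf Y=\sum_\xi\mathsf X_\xi\mathsf Y_\xi$, summed over an orthonormal basis of $\fg\subset\Lambda^2$. In terms of the Casimirs $C_{\mathsf X}=-\mathsf X\cdot\mathsf X$,
\begin{equation}\label{casimir}
2\,\mathsf X\cdot\mathsf Y=C_{\mathsf X}+C_{\mathsf Y}-C_{\mathsf X+\mathsf Y}.
\end{equation}
We may work in one isotypic component for the total action, of type $V$.

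Let $\cM_j$ be the space of homogeneous polynomials of degree $j$, with values in $\bS\otimes\fg$, killed by $\gamma_i\pd_i$. The spaces $\cM_j$ and $\nu\cM_j$ give an orthogonal decomposition of $L^2(S^{n-1})$. With $\theta=r^2/\rr^2$, we have
$$\cD=\frac\nu r\Big(r\pd_r+\frac{n-1}2-B_\theta\Big),\qquad B_\theta=B_0-\theta Q,\qquad Q=\kappa\sum_{a<b}\nu(x^a\gamma_b-x^b\gamma_a)\sT_{ab}$$
on the unit sphere. Here $\sT_{ab}=\operatorname{ad}\pi_-(e_a\wedge e_b)$, and $B_0=j+\frac{n-1}2$ on $\cM_j$. Each $B_\theta$ is self-adjoint and anticommutes with $\nu$. Part (b) concerns the eigenvalues of $B_1$ in $(-\frac12,\frac12)$.

For $u\in\cM_j$, we have
$$\gamma_i\pd_i\big((x^a\gamma_b-x^b\gamma_a)u\big)=2\gamma_a\gamma_bu-2(x^a\pd_b-x^b\pd_a)u=(4\sS_{ab}+2\sL_{ab})u,$$
where $\sS_{ab}$ and $\sL_{ab}$ are the actions of $e_a\wedge e_b$. This is a harmonic polynomial of degree $j$. The divergence theorem on the unit ball now gives, for $v\in\cM_l$,
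\begin{equation}\label{compression}
\LA Qu,v\RA_{L^2(S^{n-1})}=\delta_{jl}\,\frac{2\kappa}{2j+n}\,\LA(\sL+2\sS)\cdot\sT\,u,v\RA_{L^2(S^{n-1})}.
\end{equation}
Let $q_j$ be the maximum of this form on unit vectors of type $V$ in $\cM_j$.

\emph{Step 2: bounds on $q_j$.} By (\ref{decomposable}), $C_\sL=j(j+n-2)/\kappa$ on harmonic polynomials of degree $j$. In this normalization, the Casimirs of the $\rG_2$-modules $\mathbf7,\mathbf{14},\mathbf{27}$ are $4,8,\frac{28}3$. Those of the $\rSpin(7)$-modules $\mathbf8,\mathbf7,\mathbf{21},\mathbf{35},\mathbf{48}$ are $\frac{21}4,6,10,12,\frac{49}4$. Call $\mathbf1,\mathbf7,\mathbf8$ \emph{small}. Every other irreducible module has Casimir at least $C_\sT=2(n-3)$. From
$$\mathbf7\otimes\mathbf{14}=\mathbf7+\mathbf{27}+\mathbf{64},\qquad\mathbf7\otimes\mathbf{21}=\mathbf7+\mathbf{35}+\mathbf{105},\qquad\mathbf8\otimes\mathbf{21}=\mathbf8+\mathbf{48}+\mathbf{112}$$
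and (\ref{casimir}), we see that $\sS\cdot\sT\le n-3$, and that $\sL\cdot\sT\le n-3$ for $j=1$. We now estimate as follows.
\begin{itemize}
\item $j=0$. The type $\mathbf1$ does not occur. If $V$ is not small, then $\sS\cdot\sT\le\frac12C_\sS$, so $q_0\le2$.
\item $j=1$. Always $q_1\le4$. If $V$ is not small, then $(\sL+\sS)\cdot\sT\le\frac12C_{\sL+\sS}$. On $\R^n\otimes\bS$, this is at most $\frac{14}3$ for $n=7$ and $\frac{49}8$ for $n=8$. So $q_1\le3$.
\item $j=2$. Since $C_\sL\ne C_\sT$, the action $\sL+\sT$ has no invariants. Hence $\sL\cdot\sT\le\frac12(C_\sL+C_\sT-4)$, and $q_2\le\frac{38}9$.
\item $j\ge3$. By Cauchy-Schwarz, $\sL\cdot\sT\le\sqrt{C_\sT/\kappa}\,(j+\frac n2-1)$. The resulting bound for $q_j$ decreases in $j$, and is less than $5.1$ at $j=3$.
\end{itemize}
Thus $q_j\le j+\frac94$ if $V$ is not small, and $q_j\le j+3$ if $V=\mathbf1$.

\emph{Step 3: $V\ne\mathbf7,\mathbf8$.} Let $\Gamma$ be $+1$ on each $\cM_j$ and $-1$ on each $\nu\cM_j$. Write $u=u_++\nu u_-$ with $u_\pm\in\bigoplus\cM_j$. Then $\LA\Gamma u,B_\theta u\RA=\LA u_+,B_\theta u_+\RA+\LA u_-,B_\theta u_-\RA$. By (\ref{compression}) and Step 2,
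$$\LA\Gamma u,B_\theta u\RA\ge\Big(\frac{n-7}2+3(1-\theta)\Big)\|u\|^2.$$
If $\psi\ne0$ is a smooth solution, apply this to $u=r^{(n-1)/2}\psi$, which solves $r\pd_ru=B_\theta u$. The quantity $I(r)=\LA\Gamma u,u\RA$ tends to zero as $r\to0$, is strictly increasing, and satisfies $rI'\ge(n-7)I$. So $\|u\|^2\ge I\ge cr^{n-7}$ for large $r$, which proves (a).

If $V$ is not small, the same argument gives $\LA\Gamma u,B_1u\RA\ge\frac34\|u\|^2$, so $B_1$ has no eigenvalue in $(-\frac34,\frac34)$. The invariant spinors on the sphere form a 2-dimensional space, spanned by $\zeta_0$ and $\nu\zeta_0$, with eigenvalues $\pm\frac{n-7}2$. This proves (b).

\emph{Step 4: $V=\mathbf7$ or $\mathbf8$.} Let $W$ be the space of equivariant linear maps from $V$ to solutions of $\cD\psi=0$ on $\R^n\setminus\{0\}$. These solve a linear ODE with regular singular points at $0$ and $\infty$, so $\dim W=\dim\mathrm{Hom}_{\mathrm H}(V,\bS\otimes\fg)$. This dimension is $10$ for $n=7$. For $n=8$, it is $6$ if $V=\mathbf7$ and $8$ if $V=\mathbf8$. Green's form
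$$\Omega(\psi,\psi')=\int_{\pd B_r}\LA\nu\psi,\psi'\RA,$$
traced over $V$, is independent of $r$ and is symplectic on $W$. Solutions which are smooth at the origin pair to zero.

We know two kinds of solutions. The first is $\psi_F:s\mapsto F\cdot s$, for constant $s\in V\subset\bS$. It is a solution because $DF=0=D^*F$. At infinity it is asymptotic to a nonzero solution on the cone of degree $-2$, because $\mathrm H$ acts nontrivially on $V$. The second is $Df=\cD(fs_0)$, where $f$ is an equivariant solution of $\nabla^*\nabla f=0$ on $\R^n\setminus\{0\}$. These $f$ form a space of dimension $2\dim\mathrm{Hom}_{\mathrm H}(V,\fg)$, which is $4$ for $n=7$ and $2$ for $n=8$. The link has no parallel section of $\fg$, so on the cone they are spanned by homogeneous solutions of degrees $\alpha>0$ and $2-n-\alpha$.

We make two observations. First, $Df$ is $\Omega$-orthogonal to every solution $\psi$ with zero $s_0$-component. Indeed, cut off $f$ near the origin and apply Green's formula on $B_r$. The only interior term is $\LA\cD^2(\chi fs_0),\psi\RA$, which vanishes. Second, for $\lambda>0$:
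\begin{equation}\label{claim}
\text{if $c\psi_F+Df$ is smooth at $0$ and $o(r^{-2})$ at infinity, then $c=0$ and $f=0$.}
\end{equation}
For in this case $f$ is bounded near the origin, so it is harmonic on $\R^n$. The Poincar\'e inequality on large spheres and $|Df|=O(r^{-2})$ give $f\to0$ at infinity. The maximum principle gives $f=0$, and then $c=0$.

Let $V=\mathbf7$. By the observations and the dimension count, $\psi_F$ and the $Df$ span a Lagrangian subspace of $W$. A solution $\psi$ as in (a) has zero $s_0$-component, since that component is harmonic and decays. So $\psi$ is $\Omega$-orthogonal to the Lagrangian, lies in it, and vanishes by (\ref{claim}). On the cone, the Lagrangian is spanned by solutions of degrees $-2$, $\alpha-1$, and $1-n-\alpha$. The corresponding eigenvalues of $B_1$ have absolute value at least $1$. Together with their negatives, they form the whole spectrum of type $V$.

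Let $V=\mathbf8$. By chirality, $W=W'\oplus W''$, where $W'$ consists of 1-forms. The two summands are 4-dimensional and dual under $\Omega$. On the side of $W''$, the space $\cM_1=(\mathbf8+\mathbf{48})\otimes\fg$ contains $V$ twice. So $W''$ contains two independent solutions which are smooth at the origin. Since $q_1\le4$, the min-max principle also shows that $B_1$ has two eigenvalues $\ge\frac12$ on this side. On the side of $W'$, it therefore has two eigenvalues $\le-\frac12$. The other two are $\ge\frac32$, coming from $\psi_F$ and $Df$. This proves (b).

For (a), let $W'_0\subset W'$ be spanned by $\psi_F$ and by $Df$ with $f$ smooth. It is 2-dimensional, so it is the annihilator of the smooth elements of $W''$, and it contains all smooth elements of $W'$. Thus (\ref{claim}) proves (a) in $W'$. The two negative eigenvalues give a 2-dimensional space $W'_\infty\subset W'$ of solutions which are $O(r^{-4})$, and $W'=W_0'\oplus W'_\infty$ by (\ref{claim}). A smooth element of $W''$ which is $o(r^{-3})$ pairs to zero with both summands, so it vanishes.
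\end{proof}

By Lockhart and McOwen \cite{LM}, $\cD_1$ is Fredholm between weighted Sobolev spaces at every growth rate outside a discrete set. At a rate $-3-\delta$, it is injective by Proposition \ref{prop:dirac}(a). Rescaling, we obtain for all small $\delta>0$, all $\lambda>0$, and all $\psi\in C_c^\infty(\R^n)$,
\begin{equation}\label{hardy}
\big\|\rr^{3+\delta-\frac n2}\psi\big\|_{L^2}\le C_\delta\big\|\rr^{4+\delta-\frac n2}\cD_\lambda\psi\big\|_{L^2}.
\end{equation}
The exponent on the right is positive for $n=7,8$.

\section{The linearized flow}\label{sec:linear}

In this section $\lambda=\lambda(t)$ and $P=\pd_t+\cD_{\lambda(t)}^2$ on $\R^n$. The propagator $U(t,s)$ of $P$ is a contraction on $L^2$. At the scale $\rr$, the coefficients of $P$ are uniformly bounded, so interior parabolic estimates apply at that scale.

\subsection{A local estimate}
Suppose that $0<\lambda\le K$ and $|\dot\lambda|\le K\lambda$ on $[0,1]$, and put $\epsilon=\min(\lambda(0),1)$. Write $X\lessapprox Y$ if $X\le C_{\delta,K}\,\epsilon^{-\delta}Y$ for every $\delta>0$.

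\begin{prop}\label{prop:local}
If $P\psi=h$ on $B_2\times[0,1]$, then on $B_1\times[\frac12,1]$ we have
$$|\cD^i\psi|\lessapprox\rr^{-3}\Big(\|\psi\|_{L^2(B_2\times[0,1])}+\sup\rr^4|h|\Big)\qquad(i=0,1).$$
Moreover, if $|h|\le\rr^{-4}$ and $h$ is supported in $B_2$, then
\begin{equation}\label{duhamel}
\|U(t,s)h(s)\|_{L^2}\lessapprox(t-s)^{\frac n4-2}.
\end{equation}
\end{prop}
\begin{proof}
Call the first assertion $(\mathrm I_i)$, and call its special case $h=0$ $(\mathrm M_i)$. By scaling and interior estimates, each implies the same statement for any fixed pair of nested cylinders centered at the origin. We prove $(\mathrm M_0)$, $(\mathrm I_0)$, $(\mathrm M_1)$, $(\mathrm I_1)$ in this order.

\emph{Proof of $(\mathrm M_0)$.} Normalize $\|\psi\|_{L^2}=1$. Let $u=\chi\psi$, where $\chi$ is a space-time cutoff with $\nabla\chi=0$ on $B_1$. By interior estimates away from the origin, $\|Pu\|_{L^2}\le C$. Put $Z=x^i\pd_i$. Scale invariance gives $\dot\cD=-(\dot\lambda/\lambda)(\cD+[Z,\cD])$. Integrating by parts, we find
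$$|\LA\cD u,\dot\cD u\RA|\le C\big(\|\cD u\|^2+\|\cD^2u\|\,\|Zu\|\big).$$
Since $r|A_\lambda|\le C$, the flat Dirac identity applied to $x^iu$ gives $\|Zu\|\le C(\|\cD u\|+\|u\|)$. Therefore
$$\frac d{dt}\|\cD u\|^2=2\LA\cD^2u,Pu-\cD^2u\RA+2\LA\cD u,\dot\cD u\RA\le C\big(\|\cD u\|^2+\|u\|^2+\|Pu\|^2\big),$$
and $\sup_t\|\cD u\|\le C$. By (\ref{hardy}), at each time the root mean square of $u$ on $B_{\rr/10}(x)$ is at most $C_\delta\rr^{-3-\delta}$. Interior estimates at scale $\rr$ give $(\mathrm M_0)$.

\emph{Proof of (\ref{duhamel}).} Put $\ell=\sqrt{t-s}$. If $\ell\le\epsilon$, use $\|h\|_{L^2}\lessapprox\epsilon^{n/2-4}\le\ell^{n/2-4}$. Otherwise, apply $(\mathrm M_0)$ at scale $\ell$ to the adjoint equation, which has the same form after reversing time. This gives $|U(t,s)^*v|\lessapprox\ell^{3-n/2}\rr^{-3}\|v\|_{L^2}$ on $B_\ell$. By duality,
$$\|U(t,s)h\|_{L^2}\lessapprox\ell^{3-\frac n2}\int_{B_\ell}\rr^{-7}dx+\|\rr^{-4}\|_{L^2(B_2\setminus B_\ell)}\lessapprox\ell^{\frac n2-4}.$$

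\emph{$(\mathrm M_i)$ implies $(\mathrm I_i)$.} Let $|h|\le\rr^{-4}$, extended by zero. By (\ref{duhamel}), the function $\psi_1(t)=\int_0^tU(t,s)h(s)\,ds$ has $\|\psi_1\|_{L^2}\lessapprox1$, and $(\mathrm M_i)$ applies to $\psi-\psi_1$. To estimate $\psi_1$, fix $(x,t)$ and let $R$ be the value of $\rr$ there. We may assume $R\le\frac14$. For $\ell\ge2R$, apply (\ref{duhamel}) on the first half of $[s,t]$, and $(\mathrm M_i)$ at scale $\ell$ on the second half. We obtain
$$|\cD^iU(t,s)h(s)|(x)\lessapprox\ell^{-i}(\ell/R)^3\ell^{-4}=\ell^{-1-i}R^{-3}.$$
The integral over $s\le t-4R^2$ is $\lessapprox R^{-3}$. The remaining part of $\psi_1$ solves $P\psi_2=h$ on $[t-4R^2,t]$, and $\|\psi_2\|_{L^2}\lessapprox R^{n/2-2}$ by (\ref{duhamel}). Interior estimates at scale $R$ give $|\psi_2|+R|\nabla\psi_2|\lessapprox R^{-2}$ at $(x,t)$. This proves $(\mathrm I_i)$.

\emph{$(\mathrm I_0)$ implies $(\mathrm M_1)$.} If $P\psi=0$, then $P\cD\psi=\dot\cD\psi$. Here $|\dot\cD|\le C\rr^{-1}$, so $|\dot\cD\psi|\lessapprox\rr^{-4}$ on a smaller cylinder. We have already bounded $\cD\psi$ in $L^2$. Now apply $(\mathrm I_0)$ to $\cD\psi$.
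\end{proof}

\subsection{Self-similar variables}
From now on,
$$\sigma=T-t=e^{-\tau},\qquad\lambda=\sigma^k,\qquad y=x/\sqrt\sigma,\qquad\epsilon=\sigma^{k-1/2}.$$
The substitution $u=\sigma^{n/4}e^{-|y|^2/8}\psi$ turns $P\psi=0$ into
\begin{equation}\label{selfsimilar}
\pd_\tau u+\cD_\epsilon^2u+\tfrac1{16}|y|^2u=0.
\end{equation}
Let $U_\tau$ be the propagator of (\ref{selfsimilar}) on $L^2(dy)$ from $\tau$ to $\tau+1$. It is compact, because of the confining potential, and it preserves 1-forms.

\begin{prop}\label{prop:limit}
As $\tau\to\infty$, $U_\tau$ converges in norm to a compact operator $U_\infty$.
\end{prop}
\begin{proof}
Let $\chi$ be a radial cutoff equal to 1 near the origin. Let $H$ be the self-adjoint operator of the form $\|\cD_0u\|^2+\frac1{16}\||y|u\|^2$, whose domain $\mathcal V\subset L^2$ is the closure of $C_c^\infty(\R^n\setminus\{0\})+\R\chi\zeta_0$. Put $U_\infty=e^{-H}$. We claim that if $\tau_i\to\infty$ and $v_i\rightharpoonup v$ weakly, then $U_{\tau_i}v_i\to U_\infty v$ strongly. This implies that $U_\infty$ is compact, and then that the convergence is in norm.

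Let $u_i(s)$, $0\le s\le1$, be the solution starting from $v_i$ at time $\tau_i$. The norm $\|u_i(s)\|$ is nonincreasing, and $\int_0^1\|\cD u_i\|^2+\||y|u_i\|^2\,ds\le C$. A subsequence converges smoothly on $(\R^n\setminus\{0\})\times(0,1]$ to a limit $u$. The convergence is strong in $L^2(\R^n\times[0,1])$, because (\ref{hardy}) and $n>6$ exclude concentration at the origin. Also $\cD u_i\rightharpoonup\cD_0u$ weakly in $L^2$.

We check that $u(s)\in\mathcal V$ for almost every $s$. For a Dirac operator on a cone, the maximal domain is the sum of the minimal domain and the cut-off homogeneous solutions with degrees in $(-\frac n2,1-\frac n2)$ \cite{Chou, BS}. By Proposition \ref{prop:dirac}(b), we need only exclude a term $c\chi\nu\zeta_0$ when $n=7$. We have $\chi\zeta_\epsilon\to\chi\zeta_0$ and $\cD_\epsilon(\chi\zeta_\epsilon)\to\cD_0(\chi\zeta_0)$ in $L^2$. So the identity $\LA\cD u_i,\chi\zeta_\epsilon\RA=\LA u_i,\cD(\chi\zeta_\epsilon)\RA$ passes to the limit. By Green's formula, it forces $c=0$.

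Test (\ref{selfsimilar}) against $C_c^\infty(\R^n\setminus\{0\})$ and against $\chi\zeta_\epsilon$, noting that $\chi\,\pd_\tau\zeta_\epsilon\to0$ in $L^2$ by dominated convergence. We find that $u\in L^2(0,1;\mathcal V)$ is the weak solution of $\pd_su+Hu=0$ with initial value $v$, and that $u_i(1)\rightharpoonup u(1)=U_\infty v$. Finally, $\limsup\|u_i(1)\|\le\|u(s)\|$ for almost every $s<1$. Letting $s\to1$ proves the claim.
\end{proof}

\subsection{A right inverse}
Put
$$\rho=\sqrt{r^2+\sigma},\qquad N=6k-1.$$
For $z=(x,t)$, let $|u|_{j,z}$ be the scale-invariant parabolic $C^{j,1/2}$ norm on the backward cylinder of radius $\rr/10$ at $z$, intersected with $\{t\ge0\}$. The weights $\rho$ and $\rr$ vary by bounded factors on these cylinders. Define
$$\|h\|_Y=\sup_z\rho^{-N}\rr^4|h|_{0,z}.$$
All constants below are independent of $T$, which is taken small.

\begin{prop}\label{prop:inverse}
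There is a linear operator $\cG_0$, on 1-forms $h\in Y$ supported in $B_1$, such that $a=\cG_0h$ solves $Pa=h$ on $\R^n\times[0,T)$. The initial value $a(0)$ is supported in $\{r\le C\sqrt T\}$, and on $B_1$,
\begin{equation}\label{inverse}
|a|_{2,z}\le C\rho^{N+\frac34}\rr^{-3}\|h\|_Y,\qquad|\cD a|\le C\rho^{N-\frac14}\rr^{-3}\|h\|_Y.
\end{equation}
\end{prop}
\begin{proof}
Let $\|h\|_Y=1$ and $m_0=N-\frac94$. Choose $m\in(m_0,N-2)$ such that the compact operator $\mathsf U=e^{m/2+n/4}U_\infty$, acting on 1-forms, has no spectrum on the unit circle. Its stable subspace has finite codimension, so it has a complement $\mathcal Z\subset C_c^\infty(\R^n\setminus\{0\})$. The map
$$\{(u_j)_{j\ge0}\in\ell^\infty(L^2):u_0\in\mathcal Z\}\to\ell^\infty(L^2),\qquad(u_j)\mapsto(u_{j+1}-\mathsf Uu_j)$$
is an isomorphism. Indeed, a bounded solution is obtained by summing the stable part forward and the unstable part backward, and it is unique up to adding a stable orbit. Let $\sigma_j=e^{-j}T$ and $\mathsf U_j=e^{m/2+n/4}U_{-\log\sigma_j}$. By Proposition \ref{prop:limit}, the map remains uniformly invertible with $\mathsf U_j$ in place of $\mathsf U$.

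For a solution of $Pa=h$, the functions $u_j(y)=\sigma_j^{-m/2}e^{-|y|^2/8}a(\sqrt{\sigma_j}\,y,T-\sigma_j)$ satisfy $u_{j+1}=\mathsf U_ju_j+g_j$, where $g_j$ is the Duhamel term. We claim $\|g_j\|_{L^2}\le C$. After rescaling by $\sqrt{\sigma_j}$, the source is bounded by
$$C\sigma_j^{(N-2)/2}(1+|y|)^N(|y|^2+\epsilon^2)^{-2}.$$
The part with $|y|\le1$ is estimated by (\ref{duhamel}), and the loss $\epsilon^{-\delta}$ is absorbed because $m<N-2$. The remaining part is bounded in the Gaussian norm, in which (\ref{selfsimilar}) is contractive. This proves the claim.

There is thus a unique $u_0\in\mathcal Z$ for which $(u_j)$ is bounded. Let $a$ solve the Cauchy problem with the corresponding initial value. The same estimates at intermediate times give $\|e^{-|y|^2/8}a\|_{L^2(dy)}\le C\sigma^{m/2}$ for all $t$. For any fixed $R$, Proposition \ref{prop:local} now yields
$$|a|+\sqrt\sigma\,|\cD a|\le C_R\,\sigma^{m_0/2}\big(\sqrt\sigma/\rr\big)^3\qquad(r\le R\sqrt\sigma).$$
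For $t$ near zero, we apply it to $a-a(0)$, extended by zero to negative times. This is permitted because $u_0$ lies in the fixed finite-dimensional space $\mathcal Z$.

For $r\ge R\sqrt\sigma$ we use a barrier. Let $\mathcal L=\pd_t-\sum\pd_i^2-C_0r^{-2}$. For $C_0$ large, Kato's inequality gives $\mathcal L|a|\le|h|\le Cr^{m_0-2}$. Put $K=m_0(m_0+n-2)+C_0+1$ and $\beta=r^{m_0}-K\sigma r^{m_0-2}$. Then
$$\mathcal L\beta=r^{m_0-2}+K\sigma\big((m_0-2)(m_0+n-4)+C_0\big)r^{m_0-4}\ge r^{m_0-2},$$
and $\beta\ge\frac12r^{m_0}$ in this region if $R^2=2K$. The maximum principle gives $|a|\le Cr^{m_0}$. Together with Schauder estimates at scale $\rr$, these bounds prove (\ref{inverse}).
\end{proof}

\section{Construction of singular solutions}\label{sec:construction}

Let $M$ be as in Theorem \ref{thm:main}. Take normal coordinates at $x_0$ defined by a $\rG$-frame. Since the structure is torsion-free, $g$ and $\Psi$ agree with their flat values $g_0$ and $\Psi_0$ up to $O(r^2)$. For $\fg$-valued 1-forms $A$ and $A'$, define
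$$\cQ_g(A,A')=\pd_tA+D_A^*F_A+D_AD_A^*(A-A').$$
For fixed $A'$, the equation $\cQ_g(A,A')=0$ is semilinear and strictly parabolic. Its solutions are gauge-equivalent to solutions of (YM), by the De Turck trick. The linearization of $\cQ_{g_0}(\cdot,A_\lambda)$ at $A_\lambda$ is $P$.

\subsection{The approximate solution}
We work on a small ball $B_{r_1}$, with $T\le r_1^2$. Put $\mu=\lambda^2$ and $\bl=\rho^{2k}$, so that
$$\lambda\le\bl\le C\rr,\qquad\rr\le\rho,\qquad\rho^N=\bl^3\rho^{-1}.$$
We write $\mathrm{Lg}$ for a fixed power of $|\log\rho|$, which may change from line to line. All $O$-estimates in this subsection may be differentiated. Each $x$-derivative costs $\rr^{-1}$, and each of the first two $t$-derivatives costs $\rho^{-2}$.

Let $d=n-6$, and let $w_0=\sum_jc_j\mu^{(j)}(t)r^{2j}$ be the radial caloric polynomial on $\R^d$ with $w_0(0,t)=\mu$. Thus $c_0=1$ and $c_1=\frac1{2d}$.

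\begin{lemma}\label{lemma:flat}
There is a radial function $w$, smooth for $t<T$, such that
$$w-\mu=O(\bl^2\rho^{-2}\rr^2),\qquad w-w_0=O(\bl^3\rho^{-2}\rr),\qquad\mathcal W(w)=O(\bl^4\rho^{-4}\Lg).$$
\end{lemma}
\begin{proof}
Define a smooth even function $\Xi(R)$ by $\Xi(0)=0$ and
$$\Xi'(R)=-\frac8d\,\frac{(1+R^2)^4}{R^{n+1}}\int_0^R\frac{s^{n+1}}{(1+s^2)^5}\,ds.$$
It solves $\Xi''+\big(n-7+\frac8{1+R^2}\big)\frac{\Xi'}R=-\frac8{d(1+R^2)}$. We have $\Xi=c\sqrt{1+R^2}+O(\log^2(2+R))$, where $c$ is a constant which vanishes for $n=8$. Put $w=w_0+w_1+w_2$, where
$$w_1=\mu\dot\mu\,\Xi(r/\lambda),\qquad w_2=c\sum_{j\ge1}\frac{(\lambda\dot\mu)^{(j)}}{(2j+1)!}\rr^{2j+1}.$$
The sum is finite, since $\lambda\dot\mu$ is a polynomial in $t$. The first two estimates follow from $w_1=O(\lambda|\dot\mu|\rr)$ and $w_2=O(\bl^3\rho^{-4}\rr^3)$. We also have
$$\frac{w_r}r=\frac{\dot\mu}d+\frac{w_{1,r}}r+O(\bl^2\rho^{-4}\rr^2)=O(\bl^2\rho^{-2}),\qquad\frac w{w+r^2}=\frac\mu{\rr^2}+O(\bl^2\rho^{-2}).$$
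So the last fraction in (\ref{weq}) equals $\frac{8\mu}{\rr^2}\big(\frac{\dot\mu}d+\frac{w_{1,r}}r\big)+O(\bl^4\rho^{-4})$. By the equation for $\Xi$, the main term cancels the spatial derivatives of $w_1$. Since $w_0$ is caloric and $w_2=0$ unless $n=7$, we are left with
$$\mathcal W(w)=\pd_tw_1+(\pd_t-\pd_r^2)w_2+O(\bl^4\rho^{-4}).$$
The first term is $c(\lambda\dot\mu)'\rr+O(\bl^4\rho^{-4}\Lg)$. The second telescopes to $-c(\lambda\dot\mu)'\rr+O(\bl^4\rho^{-4})$.
\end{proof}

Next we correct for the curvature of $M$.

\begin{lemma}\label{lemma:curved}
There is a 1-form $b=O(\rr\Lg)$, smooth for $t<T$, such that
$$\cQ_g(\cA[w]+b,A_\lambda)=O(\rho^N\rr^{-4}).$$
\end{lemma}
\begin{proof}
A \emph{term of type $(i,j)$} is an expression $r^i\sigma^j(\log r)^l\,\omega(x/r)$, with $\omega$ smooth on the sphere, $i\in\mathbb Z$, and $j,l\ge0$. On 1-forms, $\cD_0^2=-\pd_r^2-\frac{n-1}r\pd_r+r^{-2}\mathcal J$, with $\mathcal J$ self-adjoint and elliptic on the sphere. So every term of type $(i,j)$ is $\cD_0^2$ of a finite sum of terms of type $(i+2,j)$. At a resonance, the power of the logarithm increases.

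For $0\le s\le1$ and $r\ge\lambda$, consider
$$\cR(s)=\cQ_g\big(\cA[sw_0]+b_0+sb_1,\cA[s\mu]\big)-\cQ_{g_0}\big(\cA[sw_0],\cA[s\mu]\big).$$
Expand $g$ in a Taylor series. If $b_0$ is a sum of terms of types $(i,0)$ with $i\ge1$, then $\cR(0)$ is $\cD_0^2b_0$ plus terms with $i\ge-1$. The degree-$i$ part of these involves only the parts of $b_0$ of degree less than $i+2$. Solving recursively, we choose a finite sum $b_0=O(r\Lg)$ with $\cR(0)=O(r^{6k})$.

The derivative $\cR'(0)$ has the form
$$\cD_0^2b_1+\pd_tb_1+\mathcal Kb_1+f.$$
Here $\mathcal K$ is independent of time and does not lower the degree in $r$. The source $f$ is obtained by applying operators of the same kind to $w_0\vartheta/r^4$ and $\mu\vartheta/r^4$. It therefore consists of terms with $i\ge-3$ and $i+2j\ge4k-3$. Again solve recursively in $i$. Since $\pd_t$ lowers $j$ by one, all terms of $b_1$ have $i\ge-1$ and $i+2j\ge4k-1$. We obtain a finite sum $b_1=O(\bl^2r^{-1}\Lg)$ with $\cR'(0)=O(r^{6k})$.

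Apart from $s\,\pd_tb_1$, which is linear in $s$, each term of $\cR(s)$ contains a factor of $g-g_0$, $b_0$, or $b_1$, or a derivative of one of these. Each is $O(r^{-1}\Lg)$, and each $s$-derivative gains a factor $\bl^2/r^2$. Hence $\cR''=O(\bl^4r^{-5}\Lg)$, and Taylor's formula gives $\cR(1)=O(\bl^3r^{-4}\Lg)$. Replacing $w_0$ by $w$ changes $\cR(1)$ by $O(\bl^3\rho^{-2}r^{-2}\Lg)$, which obeys the same bound.

Let $b$ be $b_0+b_1$ times a cutoff in $r/\lambda$ which vanishes for $r\le\lambda$ and equals 1 for $r\ge2\lambda$. For $r\le2\lambda$, we have $\rr\le C\bl$, so the crude bound $O(\rr^{-1}\Lg)$ is enough. Thus, on all of $B_{r_1}$,
$$\cQ_g(\cA[w]+b,A_\lambda)=\mathcal W(w)\frac\vartheta{(w+r^2)^2}+O(\bl^3\rr^{-4}\Lg).$$
The first term is $O(\bl^4\rho^{-4}\rr^{-3}\Lg)$, by Lemma \ref{lemma:flat}. Since $\bl\le\rho^4$, both terms are $O(\bl^3\rho^{-1}\rr^{-4})$.
\end{proof}

Multiply $\cA[w]+b$ and $A_\lambda$ by a fixed cutoff, supported in $B_{r_1}$ and equal to 1 on $B_{r_1/2}$. This defines connections $\hat A$ and $A'$ on the trivial bundle over $M$. Define the norm $Y$ on $M$ using $r=d(x_0,\cdot)$. The error $\mathcal E=\cQ_g(\hat A,A')$ has $\|\mathcal E\|_Y\le C$. Since $\bl^2\rho^{-2}=\bl^{2-1/k}$, on $B_{r_1/2}$ we also have
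\begin{equation}\label{close}
\hat A-A_\lambda=O(\rr^{1-1/k}).
\end{equation}

\subsection{Type-II singularities}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Write $\cQ_g(\hat A+a,A')=\mathcal E+\hat Pa+\mathcal N(a)$, where $\hat P$ is linear and
$$\mathcal N(a)=a\#\nabla a+O(\rr^{-1})\#a\#a+a\#a\#a.$$

We first construct an approximate inverse of $\hat P$. Fix $r_0<r_1/2$. Take cutoffs $\chi_0$ and $\chi_1$, equal to 1 on $B_{r_0/4}$ and $B_{r_0/2}$, and supported in $B_{r_0/2}$ and $B_{r_0}$, respectively. Let $\chi_2$ vanish on $B_{r_0/8}$ and equal 1 outside $B_{r_0/4}$. Modify $\hat P$ inside $B_{r_0/8}$ so that its coefficients are uniformly bounded in H\"older norm, and let $\cG_1$ be the solution operator of the modified equation with zero initial data. Put
$$\cG h=\chi_1\cG_0(\chi_0h)+\chi_2\cG_1((1-\chi_0)h).$$
Then
$$\hat P\cG h-h=\chi_1(\hat P-P)\cG_0(\chi_0h)+[\hat P,\chi_1]\cG_0(\chi_0h)+[\hat P,\chi_2]\cG_1((1-\chi_0)h).$$
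By (\ref{close}), $|(\hat P-P)a|_{0,z}\le C\rr^{-1/k}|a|_{2,z}$. By (\ref{inverse}), the first term therefore has norm at most $C(r_0+\sqrt T)\|h\|_Y$, with $C$ independent of $r_0$. Fix $r_0$ small. The commutators are first-order operators supported away from $x_0$. On their supports, they act on functions which are bounded in $C^{2,1/2}$ and vanish at $t=0$. By interpolation, their norms tend to zero with $T$. So we may assume $\|\hat P\cG-1\|_{Y\to Y}\le\frac14$.

Now let $h$ range over a fixed ball in $Y$, and put $a=\cG h$. By (\ref{inverse}),
\begin{equation}\label{asize}
|a|_{2,z}\le C\rho^{-1/4}(\bl/\rr)^3,\qquad|\mathcal N(a)|_{0,z}\le C\rho^{-1/2}\bl^6\rr^{-7}\le C\rho^{1/2}\cdot\rho^N\rr^{-4}.
\end{equation}
The same factor $\rho^{1/2}$ appears in the estimate for differences. Outside any fixed ball about $x_0$, the $C^{1,1/2}$ norm of $a$ tends to zero with $T$, as above. Hence the Lipschitz constant of $h\mapsto\mathcal N(\cG h)$ on the ball in $Y$ tends to zero with $T$. For $T$ small, the map
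$$h\mapsto-\mathcal E-(\hat P\cG-1)h-\mathcal N(\cG h)$$
is a contraction of the ball of radius $2\|\mathcal E\|_Y$. Its fixed point gives a solution $A=\hat A+a$ of $\cQ_g(A,A')=0$, which is smooth for $0<t<T$. Restricting to $[T/2,T)$, translating time, and changing gauge, we obtain a smooth solution of (YM).

Away from $x_0$ the curvature is bounded. Near $x_0$, (\ref{close}) and (\ref{asize}) give
$$F_A=F_{A_\lambda}+D_{A_\lambda}a+O(\rr^{-1/k})=F_{A_\lambda}+O(\rr^{-5/4}).$$
So $\sup_M|F|$ is comparable to $\lambda^{-2}=(T-t)^{-2k}$. The projections $\pi_+$ for $\Psi$ and $\Psi_0$ differ by $O(r^2)$, which contributes $O(1)$ to $F^+$. In the flat structure, $F^+_{A_\lambda}=0$, and by (\ref{diracnorm}) and (\ref{inverse}),
$$|\pi_+D_{A_\lambda}a|\le|\cD a|\le C\rho^{6k-\frac54}\rr^{-3}\le C\bl^{3-\frac1k}\rr^{-3}\le C\rr^{-1/k}.$$
Therefore $|F_A^+|\le C\rr^{-1/k}$, as claimed.
\end{proof}

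\subsection{Type-I singularities}
To see that the range in Theorem \ref{thm:main}(a) is sharp, we transplant a shrinking soliton to $M$. Stolarski \cite{Sto2} carried out the analogous construction for Ricci flow.

\begin{prop}\label{prop:typeI}
For $M$ as above, there is a smooth solution of (YM) which blows up at a finite time $T$ and satisfies $|F|\le C\rho^{-2}$.
\end{prop}
\begin{proof}
For $5\le n\le9$, Weinkove \cite{Wein} found a non-flat solution on $\R^n$ of the form
$$A^*=-\frac{x\wedge dx}{c_1r^2+c_2\sigma},\qquad c_1,c_2>0,$$
with structure group $\mathrm{SO}(n)$. Repeat the construction with $\hat A=A'$ equal to a cutoff of $A^*$, with $\rr$ replaced by $\rho$, and with $N=3$. The error is $\mathcal E=O(\rho^{-1})$, so $\|\mathcal E\|_Y\le C$.

Let $P$ be the linearization of $\cQ_{g_0}(\cdot,A^*)$ at $A^*$. In self-similar variables it is autonomous, and its spatial part is $\nabla^*\nabla+|y|^2/16$ plus a bounded potential. So $U_\tau$ is constant and compact, and ordinary interior estimates replace Proposition \ref{prop:local}. The proof of Proposition \ref{prop:inverse} gives $|\cG_0h|_{2,z}\le C\rho^{3/4}\|h\|_Y$. For $a=\cG h$, the terms $(\hat P-P)a=O(\rho^{3/4})$ and $\mathcal N(a)=O(\rho^{1/2})$ are smaller than $\rho^{-1}$ by a positive power of $\rho$. The contraction argument therefore applies, and $F=F_{A^*}+O(\rho^{-1/4})$ near $x_0$.
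\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Suppose $\frac n{2p}+\frac1q\le1$, and that the flow blows up at time $T$. Unless $(p,q)=(\frac n2,\infty)$, the right side of (\ref{leray}) is not in $L^q(0,T)$. The remaining case is the last assertion of Theorem \ref{thm:minus}.

Conversely, for the solution of Proposition \ref{prop:typeI}, the norm $\|F(t)\|_{L^p}$ is bounded if $p<\frac n2$. It grows at most logarithmically if $p=\frac n2$, and is $O((T-t)^{n/2p-1})$ if $p>\frac n2$. So $F\in L^q_tL^p_x$ whenever $\frac n{2p}+\frac1q>1$.

(b) For $p=\infty$, apply Theorem \ref{thm:plus} with $\omega=1$. For $p<\infty$, apply Theorem \ref{thm:example} with $k>p/n$.
\end{proof}

\end{document}
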